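\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\def\indiq{{\bf 1}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\bU{{\mathbf U}}
\def\by{{\mathbf y}}
\def\bh{{\mathbf h}}
\def\e{\varepsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\la{\langle}
\def\ra{\rangle}
\def\vip{\vskip0.2cm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}

\begin{document}

\title[Universality and chaos in a toy model of neurons]{On universality and collective chaos in a toy model of interacting neurons}
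\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behavior of the nonlinear jumping SDE obtained by De Masi, Galves, L\"ocherbach and Presutti \cite{dglp} and by Fournier and L\"ocherbach \cite{fl} as the limit of a network of spiking neurons. Its only parameters are an increasing firing rate $f$ and the strength $\lambda$ of the electrical synapses. It always has exactly one non-trivial invariant distribution. We prove that it is nevertheless dynamically universal. For any $\lambda>0$ and any flow on a compact manifold, there is a smooth increasing $f$ for which the equation has an exponentially attracting invariant manifold carrying this flow, up to fast phases and an arbitrarily small $C^1$ error. The function $f$ is as close to convex as one likes, and it can be taken convex if attraction is not required. As a consequence, the model has attractors of positive topological entropy, on which the firing rate of the population depends sensitively on the initial law. On these attractors, the mean-field approximation of $N$ neurons breaks down within a time of order $\log N$.
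\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}
A network of $N$ neurons is described by its membrane potentials $X^{N,1}_t,\dots,X^{N,N}_t\in\R_+$. Neuron $i$ fires at rate $f(X^{N,i}_t)$. Its potential then returns to $0$, and each of the other potentials goes up by $1/N$ (chemical synapses). Between two firings, every potential relaxes at speed $\lambda\geq0$ towards the empirical mean (electrical synapses). This system was introduced in \cite{dglp}. When $N$ is large, a typical potential follows the nonlinear SDE
\begin{equation}\label{sde}
Y_t=Y_0+\int_0^t\big(\E[f(Y_s)]+\lambda(\E[Y_s]-Y_s)\big)ds-\int_0^t\!\int_0^\infty Y_{s-}\indiq_{\{z\leq f(Y_{s-})\}}{\mathbf N}(ds,dz),
\end{equation}
where ${\mathbf N}$ is a Poisson measure with intensity $dsdz$, independent of $Y_0$. We denote by $g(t)$ the law of $Y_t$, by $m_t=\E[Y_t]$ the mean potential and by $p_t=\E[f(Y_t)]$ the firing rate of the population. All the rates that we build are of the following kind.

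\begin{ass}\label{ass:1}
$f\in C^\infty(\R_+)$, $f(0)=0$, $f'>0$ on $\R_+$, and $f$ is affine outside a compact set.
\end{ass}

Let $\cP_c$ be the set of compactly supported probability measures on $\R_+$, with the Wasserstein distance $\cW_1$. Under Assumption \ref{ass:1}, the following facts are contained in \cite[Theorems 4, 5 and 8]{fl}. For $g(0)\in\cP_c$, equation \eqref{sde} has a unique solution that is bounded on bounded time intervals. This solution is the limit of the network with i.i.d.\ initial potentials of law $g(0)$. Finally, \eqref{sde} has exactly one invariant distribution other than $\delta_0$. If moreover $f$ is convex, then it satisfies all the assumptions made on the rate in \cite{fl}.

\subsection{Formal description and goals}
The main question left open in \cite{fl} is the behavior of $g(t)$ as $t\to\infty$ when $\lambda>0$. For $\lambda=0$ and convex $f$, Fournier and L\"ocherbach prove convergence to the non-trivial invariant distribution, for a class of initial laws. They consider the same conclusion likely in general. Later simulations showed periodic oscillations. One may then hope that equilibria and cycles exhaust the possibilities. Indeed, the neurons are identical, one-dimensional and excitatory, each of them forgets its past whenever it fires, and there is no delay, no adaptation and no external input.

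\vip

We show that no such classification exists. Every finite-dimensional flow appears approximately in \eqref{sde}, as the slow modulation of a fast oscillation, on a set that attracts all nearby initial laws. In particular the model has {\it collective chaos}: the deterministic macroscopic quantity $p_t$ is chaotic.

\vip

The difficulty is that there is very little to adjust. The parameter $\lambda$ only fixes the unit of time, which leaves one monotone function of one variable. It turns out that everything happens near a single elementary neuron, namely the one that fires at rate $2\lambda x$ when its potential $x$ is below $1$, and at once when it reaches $1$.

\subsection{References}
Most rigorous results on this family of models concern equilibria, and treat the variant in which the electrical synapses are absent or replaced by a fixed drift. Robert and Touboul \cite{rt} study its invariant distributions. Convergence is proved by Cormier, Tanr\'e and Veltz \cite{ctv1} for weak interactions, and by L\"ocherbach and Monmarch\'e \cite{lm} for some saturating rates. Local stability is treated by Drogoul and Veltz \cite{dv2} and by Cormier \cite{c}. In \cite{ctv2}, Cormier, Tanr\'e and Veltz obtain periodic solutions of this variant through a Hopf bifurcation. For \eqref{sde} itself, numerical evidence of oscillations is given by Drogoul and Veltz \cite{dv1} and by Via \cite{v}.

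\vip

Collective chaos has been observed numerically in spiking networks with more structure: two populations in Olmi, Politi and Torcini \cite{opt}, delayed inhibition in Paz\'o and Montbri\'o \cite{pm}. We know of no earlier proof or observation of it for \eqref{sde}.

\vip

The idea of placing a prescribed vector field on a center manifold comes from the work of Pol\'a\v cik \cite{p} on parabolic equations and of Faria and Magalh\~aes \cite{fm} on delay equations. Attracting realizations were developed by Vakulenko \cite{va}. These authors have arbitrary nonlinearities or coefficients at their disposal, which we do not. We also borrow the following devices. The number of spikes serves as a clock, as in Dou and Zhou \cite{dz}. The kernel from which we start belongs to a class for which P\'olya \cite{po} showed that the Laplace transform has only imaginary zeros. Frequency sets with designed resonances for the cubic Schr\"odinger equation are used by Colliander, Keel, Staffilani, Takaoka and Tao \cite{ckstt}. Finally, computing polynomials by fast chemical species goes back to Korzukhin, see \cite{et}.

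\subsection{Universality of the limit equation}
We say that a compact set $\cA\subset\cP_c$ is {\it exponentially attracting} if there is $c>0$, and for each $R>0$ there are $r_R,C_R>0$, such that
$$
\cW_1(g(t),\cA)\leq C_Re^{-ct}\,\cW_1(g(0),\cA)\quad\hbox{for all }t\geq0
$$
whenever $g(0)$ is supported in $[0,R]$ and $\cW_1(g(0),\cA)\leq r_R$.

\begin{theo}\label{main}
Let $\lambda>0$ and $\eta\in(0,1)$. Let $V$ be a $C^1$ vector field on a compact Riemannian manifold $M$ without boundary. There exist a rate $f$ satisfying Assumption \ref{ass:1}, a flat torus $\T=(\R/\ell\Z)^n$, a vector $\varpi\in\R^n$, a number $\varrho>0$, a $C^1$ vector field $W$ on $M\times\T$ with flow $(\Phi_t)_{t\in\R}$, and a Lipschitz map $\Gamma:M\times\T\to\cP_c$ with uniformly bounded supports, such that the following holds.

\vip

(i) $\|W-(V,\varpi)\|_{C^1}\leq\eta$.

\vip

(ii) If $g(0)=\Gamma(\zeta)$, then $g(t)=\Gamma(\Phi_{\varrho t}(\zeta))$ for all $t\geq0$.

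\vip

(iii) Distinct points $\zeta$ give distinct functions $t\mapsto p_t$. In particular, $\Gamma$ is injective.

\vip

(iv) The set $\cA=\Gamma(M\times\T)$ is exponentially attracting.

\vip

(v) We have $f''\geq-\eta$ on $\R_+$, $|f'-2\lambda|+|f''|\leq\eta$ on $[0,1-\eta]$, and $f(1+\eta)\geq1/\eta$.

\vip

If (iv) and (v) are not required, then $f$ can be chosen convex.
\end{theo}

The torus carries the phases of small fast oscillations of $p_t$, and the point of $M$ is encoded in their amplitudes. Its dimension $n$ and its side $\ell$ depend on $V$ and $\eta$. Since $M$ need not be connected, any finite number of prescribed regimes can coexist as attractors of the same network.

\vip

The rate depends on $V$, and the theorem says nothing about the pure powers $f(x)=x^\xi$. We also leave open whether (iv) can be achieved with an exactly convex rate.

\subsection{Collective chaos}
Taking for $V$ an Anosov field, we obtain the following.

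\begin{theo}\label{chaos}
Let $\lambda>0$. There exist a rate $f$ satisfying Assumption \ref{ass:1}, a compact, invariant and exponentially attracting set $\cA\subset\cP_c$, and constants $\delta,C>0$ such that the following holds.

\vip

(i) The flow induced by \eqref{sde} on $\cA$ has positive topological entropy.

\vip

(ii) For every $g_0\in\cA$ and $r\in(0,1/2]$, there are $\tilde g_0\in\cA$ and $t\leq C\log(1/r)$ such that $\|g_0-\tilde g_0\|_{TV}\leq r$, while the firing rates of the corresponding solutions satisfy $|p_t-\tilde p_t|\geq\delta$.

\vip

(iii) For every $g_0\in\cA$ and $N\geq2$, there are $\tilde g_0\in\cA$ and $t\leq C\log N$ such that $\|g_0-\tilde g_0\|_{TV}\leq1/N$ and the network with i.i.d.\ initial potentials of law $\tilde g_0$ satisfies
$$
\E\Big[\Big|\frac1N\sum_{i=1}^Nf(X^{N,i}_t)-\tilde p_t\Big|\Big]\geq\frac\delta4.
$$

If $\cA$ is not required to be attracting, then $f$ can be chosen convex.
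\end{theo}

For convex rates, \cite[Theorem 7]{fl} bounds by $C_T/\sqrt N$ the expected $\cW_1$ distance between the empirical measure and $g(t)$ on $[0,T]$. By (iii), a constant $C_T$ that is valid on all of $\cA$ must grow at least exponentially in $T$.

\subsection{Plan of the paper}
In Section \ref{sec:delay}, we introduce rates with a threshold of width $\e$ and rewrite \eqref{sde} as a smooth delay equation for $w=1/p$ and $m$, in the time $\tau=\int_0^tp_sds$. In Section \ref{sec:steep}, we show that as $\e\to0$, its spectrum and Taylor coefficients are governed by the scalar equation
\begin{equation}\label{scalar}
\vartheta+\Psi(w(\tau))=\int_0^1k(r)w(\tau-r)dr.
\end{equation}
Here $\Psi$ describes the threshold and $k$ describes the rate below the threshold. Monotonicity of $f$ forces $k$ to be convex. In Section \ref{sec:kernel}, we find a convex $k$ for which \eqref{scalar} has many neutral modes, which interact almost exactly like Fourier modes of the cubic Schr\"odinger equation. In Section \ref{sec:amp}, we show that such modes can simulate any flow if one is free to choose their growth rates. Theorems \ref{main} and \ref{chaos} are proved in Sections \ref{sec:proof} and \ref{sec:chaos}.

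\subsection{Constants and notation}
The letters $C$ and $c$ denote positive constants that may vary from one formula to the next. They may depend on all the objects already fixed, but not on a parameter in which a limit is being taken. We write $\la g,\varphi\ra=\int\varphi\,dg$, $\iota(x)=x$, and $\hat k(z)=\int_0^1e^{-zr}k(r)dr$ for a function $k$ on $[0,1]$. Multiplying $f$ and $\lambda$ by the same constant amounts to changing the unit of time. We may thus work with any convenient $\lambda>0$ and rescale at the end.

\section{The nonlinear SDE as a delay equation}\label{sec:delay}

\subsection{The rates}
We fix a convex function $F\in C^\infty(\R)$ such that $F=0$ on $(-\infty,0]$ and $F(y)=y-1$ for $y\geq2$. We set
$$
\cF(y)=\int_0^yF,\qquad\Psi(w)=\int_0^\infty e^{-w\cF(y)}dy,\qquad\psi_j=\frac1{j!}\int_0^\infty\cF^je^{-\cF}>0,
$$
so that $\Psi(1+y)=\psi_0-\psi_1y+\psi_2y^2-\psi_3y^3+O(y^4)$.

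\vip

A real function $k\in C^\infty([0,1])$ is called an {\it admissible kernel} if $k''>0$ on $[0,1]$ and $k'(1)=2k(1)>0$. We then put $\Lambda=k'(1)$ and $h(x)=\Lambda-k'(1-x)$ for $x\in[0,1]$. Thus $h(0)=0$, $h'>0$ and $h''(x)=-k'''(1-x)$. By extending $h''$ smoothly and cutting it off just after $1$, we extend $h$ to a function satisfying Assumption \ref{ass:1}, with $\sup|h''|\leq2\sup|k'''|$. If $k'''<0$ on $[0,1]$, we take this extension convex.

\vip

We will also need a linear family $\nu\mapsto\kappa_\nu$ of real functions in $C_c^\infty((0,1))$ with zero integral, indexed by a finite-dimensional real vector space. We put $k_\nu=k+\kappa_\nu$ and $h_\nu(x)=h(x)-\kappa_\nu'(1-x)$. The parameter $\nu$ stays in a closed ball so small that $h_\nu$ satisfies Assumption \ref{ass:1}, and is convex if $k'''<0$. Note that
\begin{equation}\label{kh}
k_\nu(r)=\Lambda\Big(r-\frac12\Big)+\int_0^{1-r}h_\nu(x)dx .
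\end{equation}
For small $\e>0$, the parameters of the network are
\begin{equation}\label{rates}
\lambda=\e\Lambda,\qquad f(x)=\e h_\nu(x)+\frac1\e F\Big(\frac{x-1}\e-\vartheta\Big),\qquad\hbox{where}\quad\vartheta=\int_0^1k-\psi_0.
\end{equation}
This $f$ satisfies Assumption \ref{ass:1}, and it is convex when $h_\nu$ is.

\subsection{The delay equation}
In the time $\tau=\int_0^tp_sds$, neurons are reinjected at $0$ with unit flux. With $w=1/p$, they move at speed $1+\lambda w(m-x)$ and fire at rate $wf(x)$. This suggests the following definitions.

\vip

Let $\cK=[1/2,2]\times[0,1]$ and let $\phi=(w,m):(-\infty,0)\to\cK$ be measurable. For $s\geq0$, let $x_s$ solve $x_s'=1+\lambda w(m-x_s)$ on $[-s,0]$, with $x_s(-s)=0$. Set
$$
S_s=\exp\Big(-\int_{-s}^0w(u)f(x_s(u))du\Big),\qquad G[\phi]=\int_0^\infty S_s\,\delta_{x_s(0)}\,ds .
$$
For $\e$ small, we have $0\leq x_s(u)\leq\min\{2(s+u),1+2/\lambda\}$, and $x_s'\geq9/10$ wherever $x_s\leq3$. Hence $x_s(u)\geq5/4$ when $s+u\geq3/2$. This gives, with $c$ independent of $\e$, $\nu$ and $\phi$,
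\begin{equation}\label{tail}
S_s\leq\exp(-cs/\e^2)\quad\hbox{for all }s\geq2.
\end{equation}

Consider now $U=(w,m):\R\to\cK$, and let $U_\tau=U(\tau+\cdot)$ be its history at time $\tau$. Let $\cT_{\sigma,\tau}$ be the operator that transports a measure from time $\sigma$ to time $\tau$ along $x'=1+\lambda w(m-x)$, while killing mass at rate $wf(x)$. By construction,
\begin{equation}\label{duh}
G[U_\tau]=\cT_{\sigma,\tau}G[U_\sigma]+\int_\sigma^\tau\cT_{r,\tau}\delta_0\,dr\quad\hbox{for }\sigma\leq\tau.
\end{equation}
Therefore, on an interval where $U$ is continuous, and for smooth $\varphi$,
\begin{equation}\label{weak}
\frac d{d\tau}\la G[U_\tau],\varphi\ra=\varphi(0)+\la G[U_\tau],\cL\varphi\ra,\qquad\cL\varphi=(1+\lambda w(m-\iota))\varphi'-wf\varphi,
\end{equation}
where $(w,m)=U(\tau)$.

\vip

We fix a smooth map $\chi:\R^2\to\cK$ that is constant outside a compact set and equal to the identity on an open neighborhood $\cK'$ of $(1,1/2)$. From now on, $G[\phi]$ means $G[\chi\circ\phi]$. We introduce the Banach spaces
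$$
\cB=L^8\big((-\infty,0),e^udu;\R^2\big),\qquad E=\R^2\times\cB .
$$
A continuous function $\phi$ on $(-\infty,0]$ that belongs to $\cB$ is identified with $(\phi(0),\phi)\in E$.

\begin{lem}\label{smooth}
Fix $\e$ small. For $\varphi\in C^\infty(\R_+)$, the map $(\phi,\nu)\mapsto\la G[\phi],\varphi\ra$ is of class $C^7$. It is Lipschitz continuous in $\phi\in\cB$, uniformly over all $\varphi$ with $|\varphi(0)|\leq1$ and $|\varphi'|\leq1$.
\end{lem}

\begin{proof}
With $(w,m)=\chi\circ\phi$, we have
$$
x_s(u)=\int_{-s}^u(1+\lambda w(v)m(v))\exp\Big(-\lambda\int_v^uw\Big)dv .
$$
Differentiate $j\leq8$ times, in directions $\phi_1,\dots,\phi_j$. By the H\"older inequality, the derivatives of $x_s(u)$ and of $\log S_s$ are bounded by $C(1+s)^C\prod_l\|\phi_l\|_{L^8(-s,0)}$. Moreover $\|\phi_l\|_{L^8(-s,0)}\leq e^{s/8}\|\phi_l\|_\cB$. The derivative of $S_s\varphi(x_s(0))$ is thus bounded by
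\begin{equation}\label{der}
C(1+s)^Ce^sS_s\prod_l\|\phi_l\|_\cB,
\end{equation}
which is integrable in $s$ by \eqref{tail}. Derivatives in $\nu$ are handled in the same way. So all the directional derivatives of order at most $8$ are uniformly bounded multilinear forms, and the Taylor formula shows that the map is $C^7$. For $j=1$, only $\varphi$ and $\varphi'$ enter the bound.
\end{proof}

For $\bU=((w,m),\phi)\in E$ and $G=G[\phi]$, we define $\cH(\bU)=\cH_{\e,\nu}(\bU)$ and $\cG(\bU)$ in $\R^2$ by
\begin{align*}
\cH^1&=\e^{-1}(\la G,1\ra-1),&\cG^1&=\frac{\la G,1\ra+1-2w\la G,f\ra-w\la G,\cL f\ra}{\la G,f\ra},\\
\cH^2&=\la G,\iota\ra-m,&\cG^2&=\la G,\cL\iota\ra+\la G,\iota\ra-m.
\end{align*}
These maps are $C^7$ in $(\bU,\nu)$. We want to solve $\cH=0$, and $\cG$ is designed to make this constraint attracting. Write $\bU(\tau)=(U(\tau),U_\tau)$. On an interval where $U$ is $C^1$ with values in $\cK'$, \eqref{weak} gives $\partial_\tau\la G,1\ra=1-w\la G,f\ra$, and then
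\begin{equation}\label{defect}
\begin{aligned}
\e(\partial_\tau+1)^2\cH^1(\bU)&=-\la G,f\ra\big(w'-\cG^1(\bU)\big),\\
(\partial_\tau+1)\cH^2(\bU)&=-\big(m'-\cG^2(\bU)\big).
\end{aligned}
\end{equation}
Our delay equation is
\begin{equation}\label{dde}
U'(\tau)=\cG(U(\tau),U_\tau).
\end{equation}

\begin{lem}\label{link}
Fix $\e$ small and let $\bar U=(\bar w,\bar m):\R\to\cK'$ solve \eqref{dde} on $\R$.

\vip

(i) Each $G[\bar U_\tau]$ belongs to $\cP_c$. The solution to \eqref{sde} with $g(0)=G[\bar U_0]$ satisfies $g(t)=G[\bar U_\tau]$ and $p_t=1/\bar w(\tau)$, where $t=\int_0^\tau\bar w$.

\vip

(ii) Consider any solution to \eqref{sde} with $g(0)$ supported in $[0,R]$, and let $r=\cW_1(g(0),G[\bar U_0])$. Set $U=\bar U$ on $(-\infty,0)$, and $U(\tau)=(1/p_t,m_t)$ for $\tau=\int_0^tp_sds\geq0$. As long as $U$ has not left $\cK'$,
$$
|U(0)-\bar U(0)|\leq Cr,\qquad|U'(\tau)-\cG(\bU(\tau))|+|\la g(t)-G[U_\tau],\varphi\ra|\leq C_Rre^{-\tau}
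$$
for all $\varphi$ with $|\varphi(0)|\leq1$ and $|\varphi'|\leq1$.
\end{lem}

\begin{proof}
(i) The function $\cH(\bar\bU(\tau))$ is bounded on $\R$, so it vanishes by \eqref{defect}. Hence $G[\bar U_\tau]$ has mass $1$ and mean $\bar m(\tau)$, and $\bar w(\tau)\la G[\bar U_\tau,f\ra=1$. Consider the Markov process with initial law $G[\bar U_0]$ that moves at speed $1+\lambda\bar w(\bar m-x)$ and jumps to $0$ at rate $\bar wf(x)$. Decomposing according to the last jump, we see that its law $\pi_\tau$ satisfies
\begin{equation}\label{last}
\pi_\tau=\cT_{0,\tau}\pi_0+\int_0^\tau\bar w(\sigma)\la\pi_\sigma,f\ra\,\cT_{\sigma,\tau}\delta_0\,d\sigma .
\end{equation}
This linear Volterra equation has a unique solution with bounded mass and support, by the Gronwall lemma. By \eqref{duh}, this solution is $G[\bar U_\tau]$. In the time $t$, the Markov process therefore solves \eqref{sde}.

\vip

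(ii) The first bound holds because $f$ is Lipschitz continuous. In the time $\tau$, the laws $g(t)$ satisfy \eqref{last} with $U$ in place of $\bar U$, and $w\la g,f\ra=1$. Comparing with \eqref{duh}, we get
$$
g(t)-G[U_\tau]=\cT_{0,\tau}\big(g(0)-G[\bar U_0]\big).
$$
The trajectories of $x'=1+\lambda w(m-x)$ contract, and they stay above the one issued from $0$. By \eqref{tail}, the function $x\mapsto\la\cT_{0,\tau}\delta_x,\varphi\ra$ thus has Lipschitz constant at most $C_Re^{-\tau}$ on $[0,R+1+2/\lambda]$. This bounds $\la g(t)-G[U_\tau],\varphi\ra$.

Finally, $g(t)$ satisfies \eqref{weak} and has mass $1$ and mean $m$. The computation \eqref{defect} then shows that $U'$ is given by the formula for $\cG$, with $g(t)$ in place of $G$. This formula only involves the integrals of finitely many smooth functions, whence the remaining bound.
\end{proof}

\subsection{Linearization}\label{sec:lin}
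The equation $U'=-U$, together with the shift of the history, defines a strongly continuous semigroup on $E$ with norm at most $Ce^{-\tau/8}$. Call $A_0$ its generator. The solutions to \eqref{dde} are the mild solutions to the semilinear equation
\begin{equation}\label{semi}
\bU'=A_0\bU+(U+\cG(\bU),0).
\end{equation}
By \eqref{defect}, a constant $U^*\in\cK'$ with $\cH(U^*)=0$ is an equilibrium. For $\re z>-1/8$, we define a $2\times2$ matrix by
$$
D(z)y=\cH'(U^*)(e^{z\cdot}y),\qquad y\in\C^2.
$$
The linearization $A$ of \eqref{semi} at $U^*$ is a bounded perturbation of $A_0$ of finite rank. Its semigroup thus has essential growth bound at most $-1/8$, see \cite[Sections IV.2 and V.3]{en}. For $\re z>-1/8$, integrating the history component reduces the resolvent equation of $A$ to a linear system in $\C^2$, with matrix $y\mapsto zy-\cG'(U^*)(e^{z\cdot}y)$. By \eqref{defect}, this matrix is
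$$
-{\rm diag}\Big(\frac{\e(z+1)^2}{\la G[U^*],f\ra},\,z+1\Big)D(z).
$$
So in this half-plane, the spectrum of $A$ is the set of zeros of $\det D$, and simple zeros are algebraically simple eigenvalues.

\section{The limit of a steep threshold}\label{sec:steep}

For a continuous $\phi=(w,m):(-\infty,0]\to\cK'$, we set
\begin{align*}
\cH^1_{0,\nu}(\phi)&=\vartheta+\Psi(w(0))-\int_0^1w(-r)\Big[k_\nu(r)+\Lambda\Big(m(-r)-\frac12\Big)\Big]dr,\\
\cH^2_{0,\nu}(\phi)&=\frac12-m(0).
\end{align*}
We call {\it exponential} a function $u\mapsto u^le^{zu}y$ with $l\in\{0,1\}$, $\re z>-1/8$ and $y\in\C^2$. Derivatives are extended to complex directions by multilinearity.

\begin{lem}\label{conv}
Consider a derivative of order $0$, $1$, $2$ or $3$ of $(\phi,\nu)\mapsto\cH_{\e,\nu}(\phi)$, taken at a constant $\phi\in\cK'$, the directions in $\phi$ being exponentials. As $\e\to0$, it converges to the same derivative of $\cH_{0,\nu}(\phi)$, locally uniformly in $\phi$, $\nu$ and the parameters of the exponentials.
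\end{lem}

\begin{proof}
For $\varphi=1$ and $\varphi=\iota$, the constant in front of \eqref{der} grows at most polynomially in $1/\e$. By \eqref{tail}, the ages $s\geq2$ can thus be discarded. For $s\leq2$, we write $x_s(u)=s+u+\e\xi_s(u)$ and $S_s=\exp(-\e A_s-B_s)$, where
\begin{gather*}
\xi_s(u)=\Lambda\int_{-s}^uw(m-x_s),\qquad A_s=\int_{-s}^0wh_\nu(x_s),\\
B_{1+\e\sigma}=\int_0^{\sigma+1/\e}w(-\e v)F\big(\sigma-v+\xi_{1+\e\sigma}(-\e v)-\vartheta\big)dv .
\end{gather*}
The quantities $\xi_s(u)$ and $A_s$ converge uniformly, with their derivatives, to the same expressions with $x_s(u)$ replaced by $s+u$. In particular they are bounded, so the last integrand vanishes unless $v\leq\sigma+C$. It follows that $B_{1+\e\sigma}=0$ for $\sigma\leq-C$, that $B_{1+\e\sigma}\geq c\sigma^2$ for $\sigma\geq C$, and that the derivatives of $B_{1+\e\sigma}$ are bounded by $C(1+\sigma^2)$. For fixed $\sigma$ we have, with derivatives,
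$$
B_{1+\e\sigma}\to w(0)\cF(\sigma+\bar\xi-\vartheta),\qquad\bar\xi=\Lambda\int_0^1w(-r)(m(-r)-1+r)dr .
$$
We now decompose
$$
\frac1\e\Big(\int_0^2S_sds-1\Big)=\int_0^2\frac{e^{-\e A_s}-1}\e e^{-B_s}ds+\int_{-1/\e}^{1/\e}\big(e^{-B_{1+\e\sigma}}-\indiq_{\{\sigma<0\}}\big)d\sigma .
$$
The above bounds allow us to use dominated convergence, for these integrals and for their derivatives, along any convergent sequence of parameters. The second integral tends to $\Psi(w(0))+\vartheta-\bar\xi$. The first one tends to
$$
-\int_0^1\int_{-s}^0w(u)h_\nu(s+u)\,du\,ds=-\int_0^1w(-r)\int_0^{1-r}h_\nu(x)\,dx\,dr .
$$
By \eqref{kh}, the sum of the limits is $\cH^1_{0,\nu}$. In the same way, $\int_0^2x_s(0)S_sds$ tends to $1/2$ and its derivatives tend to $0$.
\end{proof}

We set
$$
\Delta(z)=\psi_1+\hat k(z),
$$
and we assume in the rest of the section that $\Delta(0)\neq0$. The constant $(1,1/2)$ is a zero of $\cH_{0,\nu}$ for every $\nu$. The corresponding matrix $D_{0,\nu}(z)$ is upper triangular, with diagonal entries $-\Delta(z)-\hat\kappa_\nu(z)$ and $-1$. It is invertible at $z=0$. By Lemma \ref{conv} and the implicit function theorem, $\cH_{\e,\nu}$ has for small $\e$ a constant zero $U^*(\e,\nu)$, which is $C^7$ in $\nu$ and tends to $(1,1/2)$ in $C^1$. We denote by $D_{\e,\nu}$ the matrix associated with this equilibrium. Then
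\begin{equation}\label{detconv}
D_{\e,\nu}\to D_{0,\nu},\qquad\det D_{\e,\nu}\to\Delta+\hat\kappa_\nu,
\end{equation}
together with the first derivatives in $\nu$, uniformly in $\nu$ and locally uniformly on $\{\re z>-1/8\}$. It remains to exclude eigenvalues coming from infinity.

\begin{lem}\label{high}
There is $R_0$ such that for all small $\e$ and all $\nu$, $\det D_{\e,\nu}$ has no zero in $\{\re z\geq0,\ |z|\geq R_0\}$.
\end{lem}

\begin{proof}
We write $(w,m)=U^*(\e,\nu)$ and $D=D_{\e,\nu}$, and we take $\re z\geq0$ and $|z|\geq1$. At equilibrium, a neuron of age $s$ has a potential $x(s)$, with $x'(s)=(1+\lambda wm)e^{-\lambda ws}$. Its firing rate $q(s)=wf(x(s))$ is increasing, and $S(s)=\exp(-\int_0^sq)$ has integral $1$. Consequently $S(s+r)\leq S(s)S(r)$ and $\int_s^\infty S\leq S(s)$. By \eqref{tail} and an integration by parts, we also have $\int_0^\infty e^{2s}(1+q)S\,ds\leq C$.

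\vip

{\it Step 1.} We compute the first variation of $\la G,\varphi\ra$ for $\varphi=1$ and $\varphi=\iota$. Suppose that $(w,m)$ is increased by $y=(y_1,y_2)$ during a time $dr$ at the instant $-r$. A neuron of age $s$ at that instant is displaced by $x'(s)\beta(s)dr$, where
$$
\beta(s)=\lambda\frac{(m-x(s))y_1+wy_2}{x'(s)},\qquad|\beta(s)|+|\beta'(s)|\leq C\e e^s|y| .
$$
Since the unperturbed motion is autonomous, its displacement at age $s+v$ is $x'(s+v)\beta(s)dr$. Its integrated firing rate up to time $0$ therefore changes by
$$
\big[q(s)y_1/w+\beta(s)(q(s+r)-q(s))\big]dr.
$$
With $\Sigma(s)=S(s)\varphi(x(s))$, the derivative of $\la G,\varphi\ra$ in the direction $e^{z\cdot}y$ is thus
$$
\int_0^\infty e^{-zr}\int_0^\infty\Big[\beta(s)\Sigma'(s+r)+q(s)\Big(\beta(s)-\frac{y_1}w\Big)\Sigma(s+r)\Big]ds\,dr .
$$
Put $\tilde\Sigma(s)=\int_0^\infty e^{-zr}\Sigma(s+r)dr$. After an integration by parts in $s$, this becomes
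\begin{equation}\label{var}
-\beta(0)\tilde\Sigma(0)+\int_0^\infty(q\beta-\beta')\tilde\Sigma\,ds-\frac{y_1}w\int_0^\infty q\tilde\Sigma\,ds .
\end{equation}
An integration by parts in $r$ gives $|z\tilde\Sigma(s)|\leq|\Sigma(s)|+\int_s^\infty|\Sigma'|\leq C(1+s)S(s)$. So the last term of \eqref{var} is $O(|y|/|z|)$. The first two terms are $O(\e|y|/|z|)$, and so is the contribution to the last term of the part $\e wh_\nu(x)$ of $q$.

Let $s_\e$ be the age at which $x=1+\e\vartheta$, and set
$$
F_\e(\sigma)=wF\Big(\frac{x(s_\e+\e\sigma)-x(s_\e)}\e\Big),\qquad Q_\e(v)=\int_0^\infty F_\e(\sigma)S(s_\e+\e\sigma+\e v)d\sigma .
$$
Denoting by $\hat Q_\e$ the Laplace transform of $Q_\e$ on $\R_+$, we have shown that
\begin{equation}\label{entries}
|D_{11}(z)+w^{-1}\hat Q_\e(\e z)|+|D_{12}(z)|+|D_{21}(z)|+|D_{22}(z)+1|\leq C/|z| .
\end{equation}

{\it Step 2.} As $\e\to0$, for $\sigma\geq0$, we have $F_\e(\sigma)\to F(\sigma)$ and $F_\e(\sigma)\leq C\sigma$. The function $\sigma\mapsto S(s_\e+\e\sigma)$ tends to $e^{-\cF(\sigma)}$ and, being log-concave, is bounded by $Ce^{-\sigma}$. Its derivative tends to $-Fe^{-\cF}$ and is bounded by $C(1+\sigma)e^{-\sigma}$. Hence $Q_\e$ converges in $W^{1,1}(\R_+)$, uniformly in $\nu$, to
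$$
Q_0(v)=\int_0^\infty F(\sigma)e^{-\cF(\sigma+v)}d\sigma .
$$
So $(1+z)\hat Q_\e(z)$ tends to $(1+z)\hat Q_0(z)$, uniformly on $\{\re z\geq0\}$. Now $-Q_0'$ is a probability density, and $z\hat Q_0(z)=1+\int_0^\infty e^{-zv}Q_0'(v)dv$. In the closed right half-plane, this expression vanishes only at $z=0$ and tends to $1$ at infinity. Since $\hat Q_0(0)>0$, we obtain $|\hat Q_\e(z)|\geq c/(1+|z|)$ on this half-plane for small $\e$. Together with \eqref{entries}, this gives for large $|z|$
$$
|z\det D(z)|\geq\frac{c|z|}{1+\e|z|}-C .
$$
The right-hand side is positive when $|z|\geq R_0$ and $\e\leq1/R_0$, if $R_0$ is large enough.
\end{proof}

\section{Choice of the kernel}\label{sec:kernel}

Let $e_1,\dots,e_n$ be the canonical basis of $\Z^n$. Our modes are indexed by
$$
\cS=\{e_1,\dots,e_n\}\cup\cR,\qquad\cR=\{e_j+e_k-e_l\,:\,l\notin\{j,k\}\},
$$
where $j=k$ is allowed. Sums over $a+b-c=\alpha$ run over ordered triples $(a,b,c)\in\cS^3$. We will start from one of the two admissible kernels
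$$
k_A(r)=1-2r+2r^2,\qquad k_B(r)=1-3r+4r^2-r^3 .
$$
The first one corresponds to $f(x)=2\lambda x$ below the threshold.

\begin{prop}\label{kernel}
Let $n\geq1$ and $\eta'>0$. There exist an admissible kernel $k$, a vector $\omega\in\R^n$ and a number $\sigma_0>0$ such that, with $z_\alpha=i\alpha\cdot\omega$ for $\alpha\in\cS$ and $\Delta=\psi_1+\hat k$, the following holds.

\vip

(i) We have $0<\max_\cS\alpha\cdot\omega<2\min_\cS\alpha\cdot\omega$. For $a,b,c,\alpha\in\cS$, the equality $z_a+z_b-z_c=z_\alpha$ holds only if $a+b-c=\alpha$. In particular, the $z_\alpha$ are distinct.

\vip

(ii) The zeros of $\Delta$ on the imaginary axis are the $\pm z_\alpha$, and they are simple.

\vip

(iii) Whenever $a+b-c=\alpha$, we have $|\sigma_0^2\gamma^0_{abc}+i|<\eta'$, where
$$
\gamma^0_{abc}=\frac1{\Delta'(z_\alpha)}\Big[-3\psi_3+2\psi_2^2\Big(\frac1{\Delta(z_a+z_b)}+\frac1{\Delta(z_a-z_c)}+\frac1{\Delta(z_b-z_c)}\Big)\Big].
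$$

One can moreover impose either of the two following properties.

\vip

(A) $\Delta$ has no zero with positive real part, and $\|k/k(1)-k_A\|_{C^3}\leq\eta'$.

\vip

(B) $k'''<0$ on $[0,1]$.
\end{prop}

By (i) and (ii), the denominators in (iii) do not vanish, and $\Delta(0)\neq0$.

\begin{proof}
Let $k_*$ be $k_A$ or $k_B$, according to the case.

\vip

{\it Step 1.} We locate the zeros of $\hat k_*$. First, all the zeros of $\hat k_A$ are imaginary. Indeed,
$$
t^3e^{it}\hat k_A(2it)=(t^2-1)\sin t+t\cos t .
$$
By the Rouch\'e theorem, for large $j$ the right-hand side has as many zeros as $t^2\sin t$, namely $2j+3$, in the square with vertices $(\pm1\pm i)(j+1/2)\pi$. It has a triple zero at $0$, and it changes sign on each of the intervals $\pm((l-1/2)\pi,l\pi)$, $1\leq l\leq j$. This accounts for all of them.

In both cases, $z^4\hat k_*(z)=P_0(z)-e^{-z}P_1(z)$, where $P_r(z)=\sum_{l=0}^3k_*^{(l)}(r)z^{3-l}$. Since $k_*(0)=k_*(1)=1$, we can write $P_1/P_0=\exp(\varphi(1/z))$ near infinity, with $\varphi$ analytic and $\varphi(0)=0$. One finds $\varphi(x)=4x+O(x^3)$ in case (A), and $\varphi(x)=5x-\frac72x^2+O(x^3)$ in case (B). By the implicit function theorem, the equation $z=2\pi it+\varphi(1/z)$ has for large $t$ a solution $Z(t)$ such that $Z(t)-2\pi it$ is analytic in $1/t$ and vanishes at infinity. For all integers $j\geq j_0$, say, $Z(j)$ is a non-real zero of $\hat k_*$. We have $\re Z(j)=0$ in case (A), and $\re Z(j)\sim\frac72(2\pi j)^{-2}$ in case (B). In both cases,
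\begin{equation}\label{flat}
Z''(t)=O(t^{-3}),\qquad\re Z'(t)=O(t^{-3}).
\end{equation}

{\it Step 2.} We choose the frequencies. Put $j_\alpha=\sum_l\alpha_l10^l$. For $a,b,c,\alpha\in\cS$, the coordinates of $a+b-c-\alpha$ lie in $[-6,6]$, so $j_a+j_b-j_c=j_\alpha$ only if $a+b-c=\alpha$. For a large integer $J$, let
$$
\omega_l=\im\big[Z(J)+10^l(Z(J+1)-Z(J))\big].
$$
The coordinates of each $\alpha\in\cS$ sum to $1$, so that $\alpha\cdot\omega=\im[Z(J)+j_\alpha(Z(J+1)-Z(J))]$. This proves (i) for large $J$. We pick $\delta\in(\re Z(J),\re Z(J)+J^{-3})$, so that $0<\delta=O(J^{-2})$, and we put $k_\delta(r)=e^{-\delta r}k_*(r)$. The zeros of $\hat k_\delta$ are those of $\hat k_*$ shifted by $-\delta$. Among them, $\tilde z_\alpha=Z(J+j_\alpha)-\delta$ satisfies $\tilde z_\alpha-z_\alpha=O(J^{-3})$ by \eqref{flat}.

\vip

{\it Step 3.} We move finitely many zeros. Each $\tilde z_\alpha$ is moved to $z_\alpha$, the zero $Z(j_0)-\delta$ is moved to $Z(j_0)-\delta-d$, and the conjugate zeros are moved symmetrically. Let $\tilde y_l$ and $y_l$ list the old and the new positions. The real number $d=O(J^{-2})$ is fixed by the condition $\sum_l(\tilde y_l-y_l)=\delta$. Since the $\tilde y_l$ stay at mutual distance at least $c$,
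$$
\prod_l\frac{z-y_l}{z-\tilde y_l}=1+\sum_l\frac{c_l}{z-\tilde y_l},\qquad\hbox{with}\quad|c_l|\leq C|\tilde y_l-y_l|,\quad\sum_lc_l=\delta .
$$
Let $b_l(r)=\int_0^re^{\tilde y_l(r-v)}k_\delta(v)dv$. Then $b_l'=\tilde y_lb_l+k_\delta$, and $b_l(0)=b_l(1)=0$ because $\hat k_\delta(\tilde y_l)=0$. Hence $\hat b_l(z)=\hat k_\delta(z)/(z-\tilde y_l)$, and the real function $k_0=k_\delta+\sum_lc_lb_l$ satisfies
$$
\hat k_0(z)=\hat k_\delta(z)\prod_l\frac{z-y_l}{z-\tilde y_l}.
$$
An integration by parts gives $|b_l|\leq C/|\tilde y_l|$, whence $\|b_l\|_{C^3}\leq C|\tilde y_l|^2$. It follows that $\|k_0-k_*\|_{C^3}=O(1/J)$. Moreover,
$$
k_0(0)=1,\qquad k_0(1)=e^{-\delta},\qquad k_0'(1)=e^{-\delta}\Big(2-\delta+\sum_lc_l\Big)=2k_0(1).
$$
So $k_0$ is admissible for large $J$, and $k_0'''<0$ in case (B).

In case (A), $d=(\#\cS+1/2)\delta>0$, so all the zeros of $\hat k_0$ other than the $\pm z_\alpha$ have negative real part. In case (B), the real part of each of these other zeros is a non-constant affine function of $\delta$. We choose $\delta$ outside a countable set, so that none of them is imaginary.

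Finally, $z\hat k_0(z)=1-k_0(1)e^{-z}+\widehat{k_0'}(z)$. At $z=z_\alpha$, the last term and its derivative are $O(1/J)$. Evaluating this identity and its derivative at $z_\alpha$, we get $z_\alpha\hat k_0'(z_\alpha)=1+O(1/J)$, where $\hat k_0'$ is the derivative of $\hat k_0$. So $z_\alpha$ is a simple zero. We now fix $J$ so large that
\begin{equation}\label{res}
\Big|\frac1{2\pi J\hat k_0'(z_\alpha)}-i\Big|<\eta'\quad\hbox{for all }\alpha\in\cS,\qquad\|k_0/k_0(1)-k_*\|_{C^3}<\eta' .
\end{equation}

{\it Step 4.} The functions $\cos(\alpha\cdot\omega\,r)$ and $\sin(\alpha\cdot\omega\,r)$, $\alpha\in\cS$, are linearly independent. So there is a real $\kappa\in C_c^\infty((0,1))$ with $\hat\kappa(z_\alpha)=-\psi_1$ for all $\alpha$. We take $k=\beta k_0+\kappa$ with $\beta$ large. Then $\Delta(\pm z_\alpha)=0$. As $\beta\to\infty$, $k/\beta\to k_0$ in $C^3$ and $\Delta/\beta\to\hat k_0$ locally uniformly. For $\re z\geq0$ and $\beta\geq1$,
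$$
\re[z\Delta(z)]=\re\big[\psi_1z+k(0)-k(1)e^{-z}+\widehat{k'}(z)\big]\geq\beta\big(1-e^{-\delta}-C/|z|\big).
$$
Hence the zeros of $\Delta$ in the closed right half-plane stay in a bounded set. For large $\beta$, the kernel $k$ is admissible, and the Hurwitz theorem gives (ii), as well as the absence of zeros with positive real part in case (A). The conditions on $k$ in (A) and (B) follow from the $C^3$ convergence. With $\sigma_0^2=\beta/(6\pi J\psi_3)$, we have $\sigma_0^2\gamma^0_{abc}\to-1/(2\pi J\hat k_0'(z_\alpha))$. Thus (iii) follows from \eqref{res}.
\end{proof}

\section{Universality of the amplitude equations}\label{sec:amp}

This section is finite-dimensional. We study, on $\C^\cS$, the system
\begin{equation}\label{amp}
\dot u_\alpha=L_\alpha u_\alpha+\sum_{a+b-c=\alpha}\gamma_{abc}u_au_b\bar u_c,\qquad\alpha\in\cS .
\end{equation}
On the set where all the $u_{e_j}$ are non-zero, we use the coordinates
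$$
\theta_j=\arg u_{e_j},\qquad I_j=\sum_{\alpha\in\cS}\alpha_j|u_\alpha|^2,\qquad v_\alpha=u_\alpha e^{-i\alpha\cdot\theta}\quad(\alpha\in\cR),
$$
and we write $\by=(I,v)$. The system commutes with the rotations $u_\alpha\mapsto e^{i\alpha\cdot\theta}u_\alpha$. It therefore takes the form
\begin{equation}\label{skew}
\dot\by=\cX(\by),\qquad\dot\theta=\Omega(\by).
\end{equation}

\subsection{Invariant manifolds}
A compact invariant $C^1$ submanifold $\cN$ of a $C^1$ flow $(\Phi_t)$ is called {\it normally attracting} if there are $0<c_1<c_2$ such that, for $t\geq0$, the norm of $D\Phi_{-t}$ on $T\cN$ is $O(e^{c_1t})$ and the norm of $D\Phi_t$ on the normal bundle is $O(e^{-c_2t})$. The definition is the same for the iterates of a diffeomorphism. Near such a manifold, ${\rm dist}(\Phi_tx,\cN)\leq Ce^{-ct}{\rm dist}(x,\cN)$. We use two classical theorems.

\vip

{\it Persistence} (Fenichel \cite{f1}, Hirsch, Pugh and Shub \cite[Theorem 4.1]{hps}). A normally attracting manifold $\cN$ has a neighborhood $\cO$ with the following property. For every flow, or diffeomorphism, that is sufficiently $C^1$ close to the given one, the largest invariant subset of $\cO$ is a normally attracting manifold. It converges to $\cN$ in $C^1$ as the perturbation tends to $0$.

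\vip

{\it Elimination of fast variables} (Fenichel \cite{f2}, combined with persistence inside the slow manifold). Consider $\dot x=a(x,v,\delta)$, $\delta^j\dot v=b(x,v,\delta)$, with $a,b$ smooth and $j\in\{1,2\}$. Suppose that $b(x,v_0(x),0)=0$ for a smooth function $v_0$, and that the eigenvalues of $\partial_vb(x,v_0(x),0)$ have negative real parts. If $\dot x=a(x,v_0(x),0)$ has a normally attracting manifold $\cN$, then for small $\delta>0$ the full system has a normally attracting manifold, which converges in $C^1$ to the graph of $v_0$ over $\cN$.

\subsection{Simulation}
Let $M$, $V$ and $\eta$ be as in Theorem \ref{main}. We embed $M$ smoothly in $(0,\infty)^d$ and denote by $\pi$ the nearest point projection onto $M$, defined near $M$. For a point with at least $d$ coordinates, $\Pi$ denotes $\pi$ applied to the first $d$ of them.

\vip

We say that a $C^1$ vector field {\it simulates} $V$ if it has a normally attracting manifold $\cN$ such that $\Pi:\cN\to M$ is a $C^1$ diffeomorphism, which carries the field to $\varrho_0V'$ for some $\varrho_0>0$ and some $V'$ with $\|V'-V\|_{C^1}<\eta$. The field $V'$ is automatically $C^1$, because $\Pi$ is smooth. By the two theorems above, simulation is preserved by small $C^1$ perturbations, and it passes from a reduced system to the full slow-fast system.

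\begin{prop}\label{simul}
There exist $n\geq d$, $L\in\R^\cS$ and $\eta'>0$ such that the field $\cX$ in \eqref{skew} simulates $V$ as soon as $|\gamma_{abc}+i|<\eta'$ for all $a,b,c$.
\end{prop}

\begin{proof}
{\it Step 1.} For $c_0$ large, the field $y\mapsto V(\pi y)-c_0(y-\pi y)$ simulates $V$, with $\cN=M$. Polynomials are $C^1$ dense on a compact neighborhood of $M$ in $(0,\infty)^d$. Hence $V$ is simulated by a system
\begin{equation}\label{poly}
\dot y_j=y_jP_j(y),\qquad1\leq j\leq d,
\end{equation}
in which the $P_j$ are polynomials.

\vip

{\it Step 2.} Here we show that $V$ is simulated, in the positive orthant, by a system
\begin{equation}\label{comp}
\dot I_j=I_j\Big(r_j-\sum_kc_{jk}I_k-\sum_{k,l}d_{jkl}I_kI_l\Big),
\end{equation}
where $r_j\in\R$, $c_{jk}\geq0$, $d_{jkl}\geq0$, and $d_{jkl}=0$ unless $j,k,l$ are distinct.

The first $d$ variables are $y_1,\dots,y_d$. We add, one after the other, fast variables called {\it gates}, which obey $\delta\dot I_j=I_j(C_j-I_j-\Sigma_j)$. Here $\Sigma_j$ is a nonnegative combination of earlier variables and of products of two distinct earlier variables. For frozen $y$, the equilibrium value $C_j-\Sigma_j$ of each gate is a polynomial in $y$. We always take $C_j$ so large that this value is positive near $M$. The Jacobian matrix of the fast system at this equilibrium is then triangular, with negative diagonal.

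Call a polynomial {\it computable} if it is, up to an additive constant, the value of a gate in such a network. Constants and the $-y_j$ are computable. If $P$ and $Q$ are computable, then so is $-cP-c'Q$ for all $c,c'\geq0$. Hence computable polynomials form a vector space. Using the product of two distinct gates with values $C+P$ and $C'+Q$, we see that $-PQ-C'P-CQ$ is computable, and so is $PQ$. Thus every polynomial is computable.

For each $j\leq d$, we choose a gate $I_{o(j)}$ with value $r_j-P_j(y)$, for some constant $r_j$, and we let $\dot y_j=y_j(r_j-I_{o(j)})$. The whole system has the form \eqref{comp}, and eliminating the gates gives \eqref{poly}. It suffices to fix $\delta$ small.

\vip

{\it Step 3.} For $\alpha=e_j+e_k-e_l\in\cR$, let $I^{|\alpha|}=I_jI_kI_l$. We show that $V$ is simulated, in the positive orthant, by a system
\begin{equation}\label{mass}
\dot I_j=r_jI_j-\sum_{\alpha\in\cR}\alpha_jK_\alpha I^{|\alpha|},\qquad1\leq j\leq n,
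\end{equation}
with all $K_\alpha>0$. By persistence, it is enough to achieve $K_\alpha\geq0$. Two operations are available.

\vip

$\bullet$ For distinct $j,k,l$, adding $K/2$ to the coefficients of both $e_j+e_k-e_l$ and $e_j+e_l-e_k$ adds $-KI_jI_kI_l$ to $\dot I_j$ and changes nothing else.

\vip

$\bullet$ For $j\neq l$, adding $K$ to the coefficient of $2e_j-e_l$ adds $-2KI_j^2I_l$ to $\dot I_j$ and $KI_j^2I_l$ to $\dot I_l$.

\vip

We append to \eqref{comp} two variables $P$ and $Q$, and we multiply each $c_{jk}$ by $P$. The terms $d_{jkl}$ and the terms $c_{jk}$ with $k\neq j$ are produced by the first operation. The terms $c_{jj}$ are produced by the second one, which adds $\frac12\sum_jc_{jj}I_j^2P$ to $\dot P$. We then apply the second operation to the pair $(P,Q)$ with $K=1/\delta$, for a new small parameter $\delta$, and we give $P$ and $Q$ the linear rates $2/\delta$ and $-1/\delta$. This yields
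$$
\delta\dot P=2P(1-PQ)+\frac\delta2\sum_jc_{jj}I_j^2P,\qquad\delta\dot Q=Q(P^2-1).
$$
For $\delta=0$, the right-hand sides vanish at $(P,Q)=(1,1)$, where the Jacobian matrix has trace $-2$ and determinant $4$. Eliminating $(P,Q)$ gives back \eqref{comp}.

\vip

{\it Step 4.} We finally consider \eqref{amp} with all $\gamma_{abc}=-i$. The cubic terms then conserve each $I_j$. Indeed, their contribution to $\dot I_j$ is
$$
2\im\sum_{a+b=c+\alpha}\alpha_j\,u_au_b\bar u_c\bar u_\alpha=\frac12\im\sum_{a+b=c+\alpha}(\alpha_j+c_j-a_j-b_j)\,u_au_b\bar u_c\bar u_\alpha=0,
$$
by symmetry. For $\alpha=e_j+e_k-e_l\in\cR$, let $n_\alpha=1$ if $j=k$ and $n_\alpha=2$ otherwise. In the equation for $u_\alpha$, the cubic terms involving only $u_{e_1},\dots,u_{e_n}$ add up to $-in_\alpha u_{e_j}u_{e_k}\bar u_{e_l}$. With a last small parameter $\delta$, we choose
$$
L_{e_j}=\frac{\delta r_j}2,\qquad L_\alpha=-\frac{\ell_\alpha}\delta\quad\hbox{for }\alpha\in\cR,\quad\hbox{where}\quad\ell_\alpha=\frac{2n_\alpha^2}{K_\alpha}.
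$$
Put $v_\alpha=\delta\tilde v_\alpha$. For $I$ in a compact subset of the positive orthant and $\tilde v$ bounded, we have $|u_{e_j}|^2=I_j+O(\delta^2)$ and $\dot\theta=O(1)$. In the time $\delta t$, the field $\cX$ therefore reads
\begin{align*}
I_j'&=r_jI_j-2\sum_{\alpha\in\cR}\alpha_j\ell_\alpha|\tilde v_\alpha|^2+O(\delta^2),\\
\delta^2\tilde v_\alpha'&=-\ell_\alpha\tilde v_\alpha-in_\alpha\sqrt{I^{|\alpha|}}+O(\delta),
\end{align*}
with right-hand sides smooth in $(I,\tilde v,\delta)$. Eliminating $\tilde v$ gives \eqref{mass}. So $\cX$ simulates $V$ for some $\delta>0$. Once this $\delta$ is fixed, persistence provides $\eta'$.
\end{proof}

\section{Universality of the limit equation}\label{sec:proof}

We use the center manifold theorem in the following form, see Carr \cite[Section 6.3]{ca}, Magal and Ruan \cite[Chapter 4]{mr} and Liu, Magal and Ruan \cite{lmr}. Consider $\bU'=A\bU+N(\bU,\mu)$ in a Banach space. Assume that $A$ generates a strongly continuous semigroup with negative essential growth bound, that $\mu$ is a finite-dimensional parameter, and that $N$ is $C^7$ with $N(0,\mu)=0$ and $\partial_\bU N(0,0)=0$. Let $E_c$ be the spectral subspace of the imaginary eigenvalues of $A$. Then there is, for small $\mu$, a $C^6$ family of locally invariant manifolds $\cC_\mu$ containing $0$. They are graphs over a fixed neighborhood of $0$ in $E_c$, and $\cC_0$ is tangent to $E_c$. Let $d_1(\bU)$ be the distance from $\bU$ to the point of $\cC_\mu$ that has the same spectral projection on $E_c$. If $A$ has no eigenvalue with positive real part, then
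\begin{equation}\label{attr}
d_1(\bU(\tau))\leq Ce^{-c\tau}d_1(\bU(0))
\end{equation}
as long as the solution stays in a fixed neighborhood of $0$.

\begin{proof}[Proof of Theorem \ref{main}]
We take $n$, $L$ and $\eta'$ from Proposition \ref{simul}, and we decrease $\eta'$ so that $2\lambda\eta'<\eta$ for the $\lambda$ of the statement. We then take $k$, $\omega$ and $\sigma_0$ from Proposition \ref{kernel}, with property (A) for the main statement and property (B) for the convex one. Until the last step, the parameters of the network are given by \eqref{rates}.

\vip

{\it Step 1.} We adjust the spectrum. The functions $1$, $\cos(\alpha\cdot\omega\,r)$ and $\sin(\alpha\cdot\omega\,r)$ are linearly independent. We can thus choose the family $\kappa_\nu$, indexed by $\nu\in\C^\cS$ seen as a real vector space, so that $\hat\kappa_\nu(z_\alpha)=-\Delta'(z_\alpha)\nu_\alpha$. For small $\nu$, the zero of $\Delta+\hat\kappa_\nu$ near $z_\alpha$ is then $z_\alpha+\nu_\alpha+O(|\nu|^2)$.

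By \eqref{detconv}, $\det D_{\e,\nu}$ has a simple zero $z_\alpha+\mu_\alpha(\e,\nu)$ near $z_\alpha$. As $\e\to0$, the map $\nu\mapsto\mu(\e,\nu)$ converges in $C^1$, near $0$, to a map that fixes $0$ and is tangent to the identity. So there is $\nu_\e\to0$ with $\mu(\e,\nu_\e)=0$, and near $\nu_\e$ we can use $\mu$ instead of $\nu$ as the parameter. We now combine Lemma \ref{high}, the Hurwitz theorem and Section \ref{sec:lin}. For $\e$ small and $\mu=0$, the imaginary eigenvalues of $A$ are exactly the $\pm z_\alpha$, and they are simple. In case (A), no eigenvalue has positive real part.

Let $y_\alpha$ and $y^*_\alpha$ be the right and left null vectors of $D(z_\alpha)$ with first coordinate $1$. As $\e\to0$ they converge, and $y_\alpha\to(1,0)$.

\vip

{\it Step 2.} We apply the center manifold theorem to \eqref{semi}, around $U^*$. We parametrize $\cC_\mu$ as $\bU=\bh(u,\mu)$, with $u\in\C^\cS$ chosen so that the linear part of the reduced equation is diagonal. We normalize $u$ so that the $\R^2$ component of $\bh(u,0)$ is
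$$
U^*+\Xi_1(u)+\Xi_2(u)+\Xi_3(u)+O(|u|^4),\qquad\Xi_1(u)=\sum_\alpha(u_\alpha y_\alpha+\bar u_\alpha\bar y_\alpha),
$$
with $\Xi_j$ homogeneous of degree $j$. We give $u_a$ the frequency $z_a$ and $\bar u_a$ the frequency $-z_a$, and we add frequencies in products. By Proposition \ref{kernel}-(i), no quadratic monomial has frequency $z_\alpha$, and the cubic monomials of frequency $z_\alpha$ are the $u_au_b\bar u_c$ with $a+b-c=\alpha$. A polynomial change of $u$, tangent to the identity, removes all the other terms of degree $2$ and $3$ at $\mu=0$. We may thus assume that the reduced equation is
\begin{equation}\label{nf}
\frac{du_\alpha}{d\tau}=(z_\alpha+\mu_\alpha)u_\alpha+C_\alpha(u)+O(|\mu||u|^2+|u|^4),\qquad C_\alpha(u)=\sum_{a+b-c=\alpha}\gamma^\e_{abc}u_au_b\bar u_c,
\end{equation}
with $\gamma^\e_{abc}=\gamma^\e_{bac}$. The derivative in $u$ of the remainder is $O(|\mu||u|+|u|^3)$.

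\vip

{\it Step 3.} We prove that $\gamma^\e_{abc}\to\gamma^0_{abc}$ as $\e\to0$. First fix $\e$ and let $\mu=0$. The solution to \eqref{nf} through a small point $u$ stays small during $[-c/|u|,0]$. On this interval, $\cH$ and its time derivative are bounded and decay exponentially, by \eqref{defect}. Hence $|\cH(\bh(u,0))|\leq Ce^{-c/|u|}$, and the Taylor coefficients of $u\mapsto\cH(\bh(u,0))$ at $0$ vanish.

Write $R_su=(e^{z_\alpha s}u_\alpha)_\alpha$. The value at time $s$ of the solution through $u$ is $R_s(u+sC(u))+O(|u|^4)$. By local invariance, the terms of degree $1$, $2$ and $3$ of $\bh(u,0)$ are therefore the following functions of $s\leq0$:
$$
\phi_1(s)=\Xi_1(R_su),\qquad\phi_2(s)=\Xi_2(R_su),\qquad\phi_3(s)=\Xi_3(R_su)+s\,\Xi_1(R_sC(u)).
$$
Let $\cH_j$ be the $j$-th derivative of $\cH$ at $U^*$, divided by $j!$. We obtain
\begin{equation}\label{orders}
\cH_1\phi_2=-\cH_2(\phi_1,\phi_1),\qquad\cH_1\phi_3=-2\cH_2(\phi_1,\phi_2)-\cH_3(\phi_1,\phi_1,\phi_1).
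\end{equation}
On a monomial of frequency $z$, the operator $\cH_1$ acts as $D(z)$. The first equation thus determines $\Xi_2$, because $D(z)$ is invertible at the quadratic frequencies. In the second one, we keep the monomials of frequency $z_\alpha$, an operation denoted by $[\cdot]_\alpha$, and we multiply by $y^*_\alpha$. This removes $\Xi_3$ and leaves
$$
\big(y_\alpha^*D'(z_\alpha)y_\alpha\big)\,C_\alpha(u)=-y^*_\alpha\big[2\cH_2(\phi_1,\phi_2)+\cH_3(\phi_1,\phi_1,\phi_1)\big]_\alpha .
$$

By Lemma \ref{conv}, we can let $\e\to0$ in these finitely many equations. In the limit, the second component of $\cH$ is $1/2-m(0)$. So the second components of $\cH_2$, $\cH_3$, $\phi_1$ and $\phi_2$ vanish. For $m=1/2$, the only nonlinear term of $\cH^1_{0,0}$ is $\Psi(w(0))$. Also, $y^*_\alpha D'(z_\alpha)y_\alpha\to-\Delta'(z_\alpha)\neq0$. Call $\xi_1$ and $\xi_2$ the limits of the first components of $\Xi_1$ and $\Xi_2$. Then $\xi_1=\sum_a(u_a+\bar u_a)$. By \eqref{orders}, $\xi_2$ is obtained from $\psi_2\xi_1^2$ by dividing each monomial of frequency $z$ by $\Delta(z)$. Finally,
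$$
\Delta'(z_\alpha)\lim_{\e\to0}C_\alpha(u)=\big[2\psi_2\xi_1\xi_2-\psi_3\xi_1^3\big]_\alpha .
$$
Expanding the right-hand side gives the coefficients $\gamma^0_{abc}$.

We now fix $\e$ so small that $|\sigma_0^2\gamma^\e_{abc}+i|<\eta'$ for all $a,b,c$, and that the estimates of Step 7 hold. Let $\cX$ and $\Omega$ be defined by \eqref{amp} and \eqref{skew} with $\gamma=\sigma_0^2\gamma^\e$. Then $\cX$ simulates $V$. Let $\cN$, $\varrho_0$ and $V'$ be as in the definition of simulation.

\vip

{\it Step 4.} We build the invariant manifold and prove (i). For small $\rho>0$, we take $\mu=\rho L$ and $u=\sigma_0\sqrt\rho\,\tilde u$, and we use the coordinates $(\by,\theta)$ of $\tilde u$. For $\by$ in a neighborhood of $\cN$, equation \eqref{nf} becomes
$$
\frac{d\by}{d\tau}=\rho\cX(\by)+O(\rho^{3/2}),\qquad\frac{d\theta}{d\tau}=\omega+\rho\Omega(\by)+O(\rho^{3/2}).
$$
In this step, all remainders are estimated in the $C^1$ norm.

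To return to the original time, we use that $dt=w\,d\tau$. On $\cC_\mu$,
$$
w=w^*+\sqrt\rho\,w_1(\by,\theta)+\rho\,w_2(\by,\theta)+O(\rho^{3/2}),
$$
where $w^*$ is the equilibrium value at $\mu=0$. The function $w_1$ is a trigonometric polynomial in $\theta$ with wave vectors $\pm a$, and $w_2$ is one with wave vectors $\pm(a+b)$ and $a-b$, for $a,b\in\cS$. None of the non-zero wave vectors is orthogonal to $\omega$. So there are smooth functions $T_1$ and $T_2$ with $\omega\cdot\partial_\theta T_1=w_1$ and $\omega\cdot\partial_\theta T_2=w_2-\bar w_2(\by)$, where $\bar w_2$ is the mean of $w_2$ in $\theta$. The new angle $\tilde\theta=\theta+(\sqrt\rho\,T_1+\rho T_2)\omega/w^*$ satisfies
$$
\frac{d\tilde\theta}{d\tau}=\frac w{w^*}\,\omega+\rho\tilde\Omega(\by)+O(\rho^{3/2}),\qquad\tilde\Omega=\Omega-\frac{\bar w_2}{w^*}\,\omega .
$$
In the time $t'=\rho t/w^*$, we thus have
\begin{equation}\label{slow}
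\frac{d\by}{dt'}=\cX(\by)+O(\sqrt\rho),\qquad\frac{d\tilde\theta}{dt'}=\frac\omega\rho+\tilde\Omega(\by)+O(\sqrt\rho).
\end{equation}

Let $\rho\to0$ along a sequence on which $\omega/\rho$ converges in $\T_0=(\R/2\pi\Z)^n$. Using the variable $\tilde\theta-t'\omega/\rho$ and the Gronwall lemma, we see that the time-one map of \eqref{slow} converges in $C^1$. The limit has the form $(\by,\tilde\theta)\mapsto(\Phi^\cX_1(\by),\tilde\theta+\Theta(\by))$, where $\Phi^\cX$ is the flow of $\cX$. For such a map, $\cN\times\T_0$ is normally attracting: the normal cocycle is unchanged, and the shear in the $j$-th backward iterate is $O(\sum_{l\leq j}e^{c_1l})=O(e^{c_1j})$.

By persistence, the time-one map of \eqref{slow} has a normally attracting manifold $\cN_\rho$, which tends to $\cN\times\T_0$ in $C^1$. For $t'\in[0,1]$ and small $\rho$, the image of $\cN_\rho$ by the flow at time $t'$ lies in $\cO$ and is invariant under the time-one map. So it is contained in $\cN_\rho$, and $\cN_\rho$ is invariant under the flow.

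The map $(\Pi,\tilde\theta)$ identifies $\cN_\rho$ with $M\times\T_0$. After division by $\varrho_0$, it carries \eqref{slow} to a $C^1$ field of the form
$$
\Big(V'(y)+o(1),\ \frac\omega{\rho\varrho_0}+\Omega'(y)+o(1)\Big),
$$
where $\Omega'$ is $C^1$ and does not depend on $\rho$. We multiply the angles by $\ell/(2\pi)$, with $\ell$ so small that $\|V'-V\|_{C^1}+\ell\|\Omega'\|_{C^1}<\eta$. We then fix $\rho$ small. The resulting field $W$ on $M\times\T$ satisfies (i), with $\varpi=\ell\omega/(2\pi\rho\varrho_0)$.

\vip

{\it Step 5.} We prove (ii) and (iii). Let ${\mathbf A}\subset\cC_\mu$ be the compact invariant set that corresponds to $\cN_\rho$. Each $\zeta\in M\times\T$ defines a solution $U:\R\to\cK'$ to \eqref{dde}, and we set $\Gamma(\zeta)=G[U_0]$. By Lemmas \ref{smooth} and \ref{link}-(i), $\Gamma$ is Lipschitz continuous and (ii) holds with $\varrho=\rho\varrho_0/w^*$. All the measures $\Gamma(\zeta)$ are supported in $[0,1+2/(\e\Lambda)]$.

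The function $t\mapsto p_t$ determines the function $\tau\mapsto w(\tau)$ on $\R_+$. Since the $\pm z_\alpha$ are distinct, there are finitely many times $\tau_l\geq0$ such that $u\mapsto(2\re\sum_\alpha u_\alpha e^{z_\alpha\tau_l})_l$ is injective. This linear map is the derivative in $u$, at $(0,0)$, of the $C^1$ map $(u,\mu)\mapsto(w(\tau_l))_l$ defined by the reduced equation. The latter is thus injective in $u$ on a fixed neighborhood of $(0,0)$. This gives (iii) for small $\rho$.

\vip

{\it Step 6.} We prove (iv) in case (A). For $\bU$ near ${\mathbf A}$, consider the point of $\cC_\mu$ with the same projection on $E_c$, and let $d_2(\bU)$ be its distance to ${\mathbf A}$. The functions $d_1$ and $d_2$ are Lipschitz continuous, and $d_1+d_2$ is comparable to the distance to ${\mathbf A}$. We use \eqref{attr}, the normal attraction of $\cN_\rho$, and the Lipschitz dependence of solutions on their initial data. They give $T>0$ and $C_1>0$ such that every solution to \eqref{dde} starting close enough to ${\mathbf A}$ satisfies
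$$
d_1(\bU(T))\leq\tfrac12d_1(\bU(0)),\qquad d_2(\bU(T))\leq\tfrac12d_2(\bU(0))+C_1d_1(\bU(0)).
$$
So $d_*=d_2+4C_1d_1$ is multiplied by at most $3/4$ in time $T$.

Let now $g(0)$ be supported in $[0,R]$, with $r=\cW_1(g(0),\cA)$ small. We define $U$ as in Lemma \ref{link}-(ii), using a nearest point of $\cA$. Then $d_*(\bU(0))\leq Cr$, and $U$ solves \eqref{dde} up to an error $C_Rre^{-\tau}$. On each interval $[jT,(j+1)T]$, we compare $\bU$ with the exact solution issued from $\bU(jT)$. Provided that $r$ and $d_*(\bU(jT))$ are small, the Gronwall lemma shows that on this interval $U$ stays in $\cK'$ and $d_*(\bU)\leq Cd_*(\bU(jT))+C_Rre^{-jT}$, and that
$$
d_*(\bU((j+1)T))\leq\tfrac34d_*(\bU(jT))+C_Rre^{-jT}.
$$
If $r$ is small enough, this holds for all $j$ by induction. Hence $d_*(\bU(\tau))\leq C_Rre^{-c\tau}$ for all $\tau\geq0$. By Lemmas \ref{smooth} and \ref{link}-(ii), we get $\cW_1(g(t),\cA)\leq C_Rre^{-c\tau}$. Since $t/2\leq\tau\leq2t$, (iv) follows.

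\vip

{\it Step 7.} We finally change the unit of time, in order to obtain the prescribed value of $\lambda$. This only modifies $\varrho$ and the rate of attraction. The firing rate becomes
$$
f(x)=\frac\lambda\Lambda h_\nu(x)+\frac\lambda{\Lambda\e^2}F\Big(\frac{x-1}\e-\vartheta\Big).
$$
In case (B) it is convex. In case (A), since $\Lambda=2k(1)$, $k_A''=4$ and $k_A'''=0$, we have $|h'/\Lambda-2|\leq\eta'/2$ on $[0,1]$ and $|h''|/\Lambda\leq\eta'$ on $\R_+$. The parameter $\nu$ is as small as we wish when $\e$, and then $\rho$, are small. The second term of $f$ is convex. For small $\e$, it vanishes on $[0,1-\eta]$ and exceeds $1/\eta$ at $1+\eta$. This proves (v).
\end{proof}

\section{Collective chaos}\label{sec:chaos}

\begin{proof}[Proof of Theorem \ref{chaos}]
Let $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $e^{\pm s_0}$, $s_0>0$, and eigenvectors $b_\pm$. Let $M$ be the quotient of $(\R/\Z)^2\times\R$ by the relation $(x,s+s_0)\sim(Bx,s)$, and let $V=\partial_s$. The fields $e^{-s}b_+$, $e^sb_-$ and $V$ are well defined on $M$, and we declare them orthonormal. We apply Theorem \ref{main}, in either version, with a small $\eta$.

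\vip

{\it Step 1.} We complete this frame by the coordinate fields of $\T$. The linearized flow of $W$ then reads
$$
\dot\xi=\big({\rm diag}(1,-1,0,\dots,0)+O(\eta)\big)\xi,
$$
where the error is estimated in operator norm, with a constant depending only on $M$. Write $\xi=(\xi_1,\xi')$. For small $\eta$, the cone $\{|\xi'|\leq\xi_1\}$ is forward invariant, and $\dot\xi_1\geq\xi_1/2$ in this cone.

Call {\it arc} a $C^1$ curve whose velocity lies in the cone, and call $\int\xi_1$ its {\it size}. The map $\Phi_t$ sends arcs to arcs and multiplies their size by at least $e^{t/2}$. The length of an arc is at most $\sqrt2$ times its size, and the frame is almost constant in small charts. So there is $\delta_0>0$ such that the endpoints of any arc of size $\delta_0$ are at distance at least $\delta_0/2$.

\vip

{\it Step 2.} We prove (i). Take an arc of size $\delta_0$. On its image by $\Phi_T$, choose at least $e^{T/2}$ points, separated by subarcs of size $\delta_0$. The arc joining two of the corresponding orbits has size at most $\delta_0$ at time $0$, and at least $\delta_0$ at time $T$. So these two orbits are $\delta_0/2$ apart at some time in $[0,T]$. The topological entropy of $\Phi$ is thus at least $1/2$. Since $\Gamma$ is a homeomorphism onto $\cA$, the entropy of \eqref{sde} on $\cA$ is at least $\varrho/2$.

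\vip

{\it Step 3.} We check that $\|g-\tilde g\|_{TV}\leq C\sqrt{\cW_1(g,\tilde g)}$ on $\cA$. Write $g=G[\phi]$ as in Section \ref{sec:delay}, with the parameters \eqref{rates}. The functions $\phi=(w,m)$ are uniformly Lipschitz continuous by \eqref{dde}. We have
$$
\partial_sx_s(u)=(1+\lambda w(-s)m(-s))\exp\Big(-\lambda\int_{-s}^uw\Big),
$$
whence $|\partial_s\log S_s|\leq Cs$. The map $s\mapsto x_s(0)$ is increasing, and $g$ has the density $S_s/\partial_sx_s(0)$ at the point $x_s(0)$. By \eqref{tail}, this density has a total variation on $\R$ that is bounded uniformly on $\cA$. Mollifying at scale $\sigma$, we get $\|g-\tilde g\|_{L^1}\leq C\sigma+C\cW_1(g,\tilde g)/\sigma$. It remains to optimize in $\sigma$.

\vip

{\it Step 4.} We prove (ii). By Theorem \ref{main}-(iii) and compactness, there are $T_1,\delta>0$ such that two points of $M\times\T$ at distance at least $\delta_0/2$ give firing rates that differ by at least $\delta$ somewhere in $[0,T_1]$. Let $g_0=\Gamma(\zeta)$. Take an arc of size $cr^2$ from $\zeta$ to some point $\tilde\zeta$, and put $\tilde g_0=\Gamma(\tilde\zeta)$. If $c$ is small, then $\|g_0-\tilde g_0\|_{TV}\leq r$ by Step 3. Under $\Phi$, the arc reaches the size $\delta_0$ within a time $2\log(\delta_0/(cr^2))$. This gives (ii).

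\vip

{\it Step 5.} We finally apply (ii) with $r=1/(2N)$. The networks with initial laws $g_0^{\otimes N}$ and $\tilde g_0^{\otimes N}$ can be coupled so as to coincide at all times with probability at least $1/2$. On this event, the two errors
$$
\Big|\frac1N\sum_{i=1}^Nf(X^{N,i}_t)-p_t\Big|\qquad\hbox{and}\qquad\Big|\frac1N\sum_{i=1}^Nf(\tilde X^{N,i}_t)-\tilde p_t\Big|
$$
add up to at least $\delta$. One of them therefore has expectation at least $\delta/4$. So (iii) holds for one of the two laws $g_0$ and $\tilde g_0$.
\end{proof}

\end{document}
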